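# Liveness Verification for Multithreaded Shared-Memory Programs Beyond Context Bounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fair termination of shared-memory programs whose recursive threads can spawn further threads. Baumann, Majumdar, Thinniyam, and Zetzsche proved the problem decidable when each thread is context switched at most $K$ times. We remove this bound and determine which graph-theoretic restrictions can replace it.

The *context graph* of a thread has the thread's contexts as vertices. Its edges join consecutive contexts, and join the context of a call to that of its return. Fix a minor-closed class $\mathcal C$ of graphs and a number $m$, and consider the runs in which all but at most $m$ threads have their context graph in $\mathcal C$. We show that fair termination over these runs is decidable if and only if $\mathcal C$ excludes some fan and $m\le1$. In the decidable cases, the problem is Ackermann-complete for $m=0$ and equivalent to reachability in pushdown vector addition systems for $m=1$.

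In particular, fair termination is decidable for unboundedly many scope-bounded threads, each of which may be switched infinitely often, together with one unrestricted recursive thread.

## 1 Introduction

We consider liveness verification for programs in which recursive threads communicate through a finite shared memory and create new threads as they run. The central question is *fair termination*: is there no infinite run in which the scheduler treats every thread fairly? Two recursive threads already make this undecidable [20], so one restricts the runs under consideration.

Baumann, Majumdar, Thinniyam, and Zetzsche [6] proved decidability under *context bounding*, where each thread is switched out at most $K$ times. For liveness this is a severe restriction, because no thread can stay active forever. Consider the following program. Only `yield` permits a context switch, and `acquire` and `release` terminate at once.

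```
main() { while (true) walk(); }
walk() { if (*) { spawn acquire; walk(); spawn release; }
         else yield; }
```

The program has fair infinite runs, but each of them resumes `main` infinitely often. For every $K$, the $K$-bounded analysis therefore finds none.

In this paper we restrict how calls and returns cross context switches, and leave the number of switches free. The crossings are recorded in the *context graph* of a thread. For `main` above, this graph is an infinite path. Context bounding corresponds to the graphs with at most $K+1$ vertices, which form one particular minor-closed class.

We classify all minor-closed classes. The only obstruction is the *fan*, a path with an additional vertex adjacent to all of its vertices. If the class excludes some fan, fair termination is decidable, even when one thread is exempt from the restriction. If the class contains all fans, or if two threads are exempt, it is undecidable.

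The difficulty is that a thread can commit to unboundedly many future spawns while it pushes, and performs them only when it pops. Under context bounding, all commitments of a thread can be guessed when it starts [6]. Here a thread makes new commitments forever, and unboundedly many threads hold commitments at once. We introduce an intermediate model, *VASS with couriers*, whose tokens repeatedly pick up and deliver vectors. An exchange argument shows that a finite witness for a fair run needs only boundedly many nonzero vectors. These fit into ordinary counters.

**Related Work.** Context bounding is due to Qadeer and Rehof [19]. Atig, Bouajjani, and Qadeer [4] extended it to thread creation and decided safety. Fair termination was decided for $K=0$ by Ganty and Majumdar [11], and for all $K$ in [6], the closest earlier result. Later work covers thread pools [7] and, for safety or plain termination, more expressive threads [1, 5]. These results keep a bound on the switches of each thread.

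For a *fixed* number of threads, several decidable restrictions allow unboundedly many switches. Scope bounding [13] limits the number of switches between a call and its return, and admits LTL model checking [3]. Other examples are bounded tree-width [16] and bounded holes [2]. Thread creation changes the picture. Our undecidability proof needs only two recursive threads at a time, and each does all its pushes in one context.

We build on several known ideas. Summarizing spawns by Parikh's theorem and finding a repeatable run by a reachability query follow [6, 11]. Shifting future spawns to an earlier holder, window by window, is the token shifting of [6]. That paper also exchanges the identities of two holders over several intervals, found by Ramsey's theorem. Our exchange takes place at a single instant and needs only the pigeonhole principle. Marking tokens to enforce a Büchi condition on each of them follows the treatment of infinite data words in [8].

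## 2 Dynamic Networks of Concurrent Pushdown Systems (DCPS)

### 2.1 Preliminary Definitions

A subset of $\mathbb N^d$ is *linear* if it has the form $b+M$, where $M$ is a finitely generated submonoid of $\mathbb N^d$. It is *semilinear* if it is a finite union of linear sets.

A *vector addition system with states* (VASS) is a finite automaton with counters over $\mathbb N$ that it can increment and decrement. A *pushdown VASS* (PVASS) also has one stack. *Reachability* asks whether one given configuration can reach another. We may assume that both have zero counters and an empty stack.

We use the following results.

* The set of letter-count vectors of a context-free language is effectively semilinear [18].
* VASS reachability is Ackermann-complete [10, 14, 15]. PVASS reachability is decidable [12].
* A monadic second-order (MSO) sentence over finite or infinite words translates effectively into a finite or Büchi automaton [9].
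* Every minor-closed class of finite graphs is defined by finitely many excluded minors [21].

### 2.2 The Model

We use the model of [6]. A DCPS $\mathcal A=(G,\Gamma,\Delta,g_0,\gamma_0)$ has finite sets $G$ of global states, $\Gamma$ of stack symbols, and $\Delta$ of rules. A configuration consists of a global state and finitely many threads, each with a stack. At most one thread is active. If none is, the configuration is a *schedule point*. Each rule below changes the global state from $g$ to $g'$.

* A *thread rule* $g|\gamma\hookrightarrow g'|w$, with $|w|\le2$, replaces the top symbol $\gamma$ of the active thread by $w$. It may carry a suffix $\triangleright\,\gamma'$, which spawns an inactive thread with stack $\gamma'$.
* An *interruption* $g|\gamma\mapsto g'|w$, with $1\le|w|\le2$, replaces $\gamma$ by $w$ and makes the thread inactive.
* A *termination* $g\mapsto g'$ removes the active thread if its stack is empty.
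* A *resumption* $g\mapsto g'\lhd\gamma$ applies at a schedule point and activates a thread with top symbol $\gamma$.

Runs start at a schedule point with state $g_0$ and one thread with stack $\gamma_0$. Threads have identities. A *context* of a thread extends from one of its resumptions through the next interruption or termination. As in [6], an *infinite run* is one with infinitely many contexts.

A thread is *ready* at a schedule point if some resumption rule applies to it. An infinite run is *fair* if every thread that is ready infinitely often is resumed infinitely often.

### 2.3 The Context Graph of a Thread

A step with $|w|=2$ is a *push*, and a step with $|w|=0$ is a *pop*. A push from height $h$ is *matched* by the first later pop of the same thread that returns to height $h$, if there is one.

Number the contexts of a thread $1,2,\dots$. A *span* is a pair $(a,b)$ with $a<b$ such that some push in context $a$ is matched in context $b$. The *context graph* has the contexts as vertices, all edges $\{a,a+1\}$, and an edge $\{a,b\}$ for each span $(a,b)$.

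The *width* of the thread is the supremum, over $i$, of the number of spans with $a\le i<b$. One span can account for any number of pushes, so bounded width does not bound the stack.

The *fan* $F_n$ is a path on $n$ vertices together with an *apex* adjacent to all of them.

**Lemma 2.1.** *A thread whose context graph has no $F_n$ minor has width at most $2n$. A thread whose spans all satisfy $b-a\le K$ has width at most $K$.*

*Proof.* Fix $i$. By the stack discipline, the spans with $a\le i<b$ can be listed so that $a$ never decreases and $b$ never increases. Along this list $b-a$ strictly decreases, which gives the second claim.

Consecutive spans in the list differ in at least one endpoint. So a list of more than $2n$ spans has $n$ distinct left endpoints or $n$ distinct right endpoints. For right endpoints $b_1<\dots<b_n$, contract $\{1,\dots,i\}$ to an apex and contract each interval $[b_j,b_{j+1})$ to a vertex. This gives an $F_n$ minor. Left endpoints are symmetric. ∎

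### 2.4 Decision Problems and Main Results

Let $\mathcal C$ be a minor-closed class of finite graphs that contains the one-vertex graph. An infinite graph counts as a member of $\mathcal C$ if all its finite subgraphs are members. A thread that is never resumed is deemed to satisfy every restriction. For fixed $\mathcal C$ and $m\in\mathbb N$, the problem $\mathsf{FNTERM}[\mathcal C,m]$ is the following.

> **Given** A DCPS $\mathcal A$.
>
> **Question** Is there a fair infinite run in which all but at most $m$ threads have their context graph in $\mathcal C$?

**Previous Work: Bounded Contexts.** Let $\mathcal C_K$ consist of the graphs with at most $K+1$ vertices. The main theorem of [6] says that $\mathsf{FNTERM}[\mathcal C_K,0]$ is decidable. That paper defines fairness without identities and observes that the two versions give the same problem.

**This Paper: All Minor-Closed Classes.**

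**Theorem 2.2 (Classification).** *$\mathsf{FNTERM}[\mathcal C,m]$ is decidable if and only if $\mathcal C$ excludes some fan and $m\le1$. When $\mathcal C$ excludes a fan, the problem is Ackermann-complete for $m=0$. For $m=1$ it is equivalent to PVASS reachability under elementary reductions.*

The positive part follows from a more general statement. We evaluate MSO sentences on the contexts of a thread, equipped with their order and the span relation.

**Theorem 2.3 (Bounded Width).** *Given a DCPS, $k\in\mathbb N$, an MSO sentence $\varphi$, and $m\in\{0,1\}$, it is decidable whether there is a fair infinite run in which all but at most $m$ threads have width at most $k$ and satisfy $\varphi$.*

*The problem reduces to VASS reachability for $m=0$ and to PVASS reachability for $m=1$. For fixed $k$ and $\varphi$, the reductions are elementary.*

A thread is *$K$-scope bounded* if all its spans satisfy $b-a\le K$. This property is MSO-definable, so Lemma 2.1 gives the following.

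**Corollary 2.4 (Bounded Scope).** *Fair non-termination is decidable over the runs in which all threads, with at most one exception, are $K$-scope bounded.*

*Proof of Theorem 2.2.* The lower bounds are Lemmas 3.1 and 3.2 below. For the upper bounds, suppose $F_n\notin\mathcal C$. A graph belongs to $\mathcal C$ exactly when it has none of finitely many graphs as a minor. This also holds for infinite graphs, since a finite minor is a minor of a finite subgraph.

Having a fixed minor is MSO-definable: one asks for disjoint, nonempty, connected vertex sets with the required adjacencies. So a sentence $\varphi$ expresses that the context graph is in $\mathcal C$. By Lemma 2.1, we may apply Theorem 2.3 with $k=2n$. ∎

## 3 Warm-Up: Lower Bounds

All our lower bounds use one scheme to simulate a machine with finite control and a target state.

In its only context, the initial thread spawns an arbitrary number of *fuel* threads, a thread `loop`, and the threads representing the machine's storage. The global state holds the machine's state and the progress of the current instruction. The resumption rules admit only the top symbol needed next. Each instruction takes boundedly many contexts and begins by running one fuel thread to termination.

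From the target state, the program can enter a *final mode*. There, `loop` spawns a copy of itself and terminates, over and over. Unless we say otherwise, no other thread is ready in this mode. The fuel is finite, so a fair infinite run exists exactly when the simulation can reach the target.

**Lemma 3.1.** *If $\mathcal C$ contains all fans, then $\mathsf{FNTERM}[\mathcal C,m]$ is undecidable for every $m$.*

*Proof.* We simulate a two-counter machine [17]. Each counter is represented by *unit* threads, *ticket* threads, and one *lender* thread. The number of units is the counter value.

A newly spawned lender is resumed before the next instruction. In this first context it repeats the following any number of times: push a symbol $a$ and spawn a ticket. It is then interrupted. The instructions work as follows.

* *Increment.* Resume a ticket, which spawns a unit and terminates.
* *Decrement.* Resume a unit, which terminates. Then resume the lender, which pops one $a$ and is interrupted.
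* *Zero test.* Resume the lender, provided its bottom symbol is on top. It spawns a new lender and terminates.

Let $U$ and $T$ be the numbers of units and tickets, and let $H$ be the number of $a$'s on the lender's stack. Between instructions we have
$$H=U+T.$$
A zero test succeeds only if $H=0$, which forces $U=T=0$. The invariant therefore also holds for the new lender, and every simulated computation is correct.

Conversely, take a computation that reaches the target. Let each lender issue one ticket for each increment of its counter before the next zero test of that counter, or before the end. Then every increment finds a ticket. Every decrement finds an $a$, because $H\ge U\ge1$. At every zero test we have $U=T=0$, and hence $H=0$.

All threads other than lenders have at most one context. A lender pushes only in its first context, so its context graph is a subgraph of a fan with that context as apex. Thus every run satisfies the restriction. ∎

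**Lemma 3.2.** *For every $\mathcal C$, the problem $\mathsf{FNTERM}[\mathcal C,m]$ is undecidable if $m\ge2$. PVASS reachability reduces to it if $m=1$, and VASS reachability reduces to it if $m=0$.*

*Proof.* These are standard constructions [11, 20]. For $m\ge2$, two exempt threads store the two counters on their stacks.

For a PVASS, represent each counter by unit threads, which increments spawn and decrements consume. One exempt thread holds the stack and checks that it is empty at the target. For a VASS, this thread is omitted. In the final mode, every unit is ready, but resuming one leads to a global state with no applicable rule. So a fair infinite run exists exactly when the target is reachable with no units left. ∎

## 4 Fair Non-Termination under Bounded Width

We now prove Theorem 2.3. This section introduces the intermediate model and translates DCPS into it. Section 5 decides the resulting problem.

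### 4.1 VASS with Couriers

A *VASS with couriers* (VASSC) of depth $k$ has the following components.

* A finite set $Q$ of control states, an initial state $q_0$, a set $F\subseteq Q$, and a stack alphabet. The VASSC is *stackless* if this alphabet is empty.
* Finite sets $\Lambda$ of *parcel types* and $S$ of *courier states*. Each $s\in S$ has a *signature* $\operatorname{sig}(s)\in\Lambda^{\le k}$. We write $S_0$ for the set of states with empty signature. Some states of $S_0$ are *final*.
* For each $\lambda\in\Lambda$, a finitely generated monoid $M_\lambda\subseteq\mathbb N^{S_0}\times\mathbb N^{S_0}$.
* Finitely many transitions $(q,o,e,W,q')$. Here $o$ pushes a symbol, pops a symbol, or does nothing. The set $W\subseteq\mathbb N^{S_0}$ is semilinear, and $e$ is either absent or one of the actions below.

A configuration consists of a control state, a stack, and finitely many named *couriers*. A courier in state $s$ holds a sequence of *parcels* with types $\operatorname{sig}(s)$. A parcel of type $\lambda$ has a *load* $(u,v)\in M_\lambda$. To *create* a vector $w\in\mathbb N^{S_0}$ means to add $w(s)$ new couriers in state $s$, for each $s$.

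An action is performed by one courier in state $s$. There are four kinds.

1. An *exit* requires $s\in S_0$ and removes the courier.
2. A *plain move* $s\to s'$ requires $\operatorname{sig}(s')=\operatorname{sig}(s)$.
3. An *opening move* $s\to s'$ requires $\operatorname{sig}(s')=\operatorname{sig}(s)\lambda$. It chooses a load $(u,v)\in M_\lambda$, appends a parcel with this load, and creates $u$.
4. A *closing move* $s\to s'$ requires $\operatorname{sig}(s)=\operatorname{sig}(s')\lambda$. It removes the last parcel, with load $(u,v)$, and creates $v$.

A transition changes $q$ to $q'$, performs $o$ and $e$, and then creates some vector from $W$. The initial configuration has state $q_0$, an empty stack, and no couriers.

A courier is *served* when it exits or moves into a final state. An infinite run from the initial configuration is *accepting* if it visits $F$ infinitely often and every courier either exits or is served infinitely often. A courier holds no parcels when it is served, so an accepting run closes every parcel.

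**Theorem 4.1.** *The existence of an accepting run of a VASSC reduces in elementary time to PVASS reachability. For a stackless VASSC, it reduces to VASS reachability.*

### 4.2 From DCPS to VASSC

Theorem 2.3 follows from Theorem 4.1 and the next result.

**Theorem 4.2.** *Given $\mathcal A,k,\varphi,m$ as in Theorem 2.3, one can construct a VASSC that has an accepting run if and only if $\mathcal A$ has a fair infinite run of the required kind. The VASSC is stackless if $m=0$. For fixed $k$ and $\varphi$, the construction is elementary.*

**Idea.** A courier represents a thread, and a parcel represents a span. The load records the spawns made while the symbols of the span are pushed and while they are popped. The control simulates the exempt thread.

**Cutting an execution into pieces.** Within a context, a thread behaves as a pushdown automaton $\mathcal P$. A state of $\mathcal P$ records:

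* the global state;
* the thread's top symbol, or that its stack is empty;
* whether that symbol is the only one;
* whether the thread is running, interrupted, or terminated.

The other symbols form the stack of $\mathcal P$, with the bottom one marked. Thread rules, interruptions, and terminations become transitions from running states. Each pushes one symbol, pops one symbol, or leaves the stack alone, and may output a spawned symbol. No transition tests the stack for emptiness, so every computation of $\mathcal P$ remains valid on top of any stack. The pushes and pops of $\mathcal P$ are those of the thread, except for the unmatched pop that empties the thread's stack.

A *bridge* is a computation $(x,\varepsilon)\to^*(x',z)$ of $\mathcal P$. It is *balanced* if $z=\varepsilon$. A *pair* with endpoints $(x_1,x_2,x_3,x_4)$ consists of an *opening half* and a *closing half*
$$(x_1,\varepsilon)\to^*(x_2,z),\qquad (x_3,z)\to^*(x_4,\varepsilon),$$
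with the same word $z\neq\varepsilon$.

A *$k$-layout* is a finite or infinite sequence of contexts. Each context is a concatenation of some closing halves, one bridge, and some opening halves, in this order. We require the following.

1. Consecutive pieces of a context agree on their common state. Each context ends in a non-running state. It starts with a resumption from the end of the previous context or, for the first context, from a newly spawned thread.
2. The halves are well bracketed with depth at most $k$. Every opening half is eventually closed, and matching halves form a pair.
3. A bridge is balanced whenever some pair is open.

**Lemma 4.3.** *Every $k$-layout is an execution of a thread. Its spans are exactly the $(a,b)$ such that some pair opens in context $a$ and closes in context $b$. In particular, its width is at most $k$. Conversely, every thread of width at most $k$ in an infinite run has a $k$-layout.*

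*Proof.* Execute the pieces of a layout in order. By (2) and (3), the word left by an opening half is on top of the stack when the matching closing half starts. So the execution is valid. Every push is matched within its own piece, or belongs to the nonempty word $z$ of a pair, or is left by a bridge and never matched. This gives the description of the spans.

For the converse, consider the stack of $\mathcal P$ between two contexts. The symbols that are never popped lie at the bottom. Above them lies one contiguous block for each span crossing this point, so there are at most $k$ blocks.

Cut each context just after each old block has been completely popped. Also cut it just before the push of the lowest symbol of each new block. This yields closing halves, a bridge, and opening halves. The bridge leaves only symbols that are never popped. If it leaves any, no block can lie beneath them, which proves (3). ∎

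**Finite descriptions.** By Parikh's theorem, the spawn vectors of the bridges from $x$ to $x'$ form an effectively semilinear subset of $\mathbb N^\Gamma$. The same holds for balanced bridges.

For fixed endpoints, the spawn vectors of the two halves of a pair form an effectively semilinear subset of $\mathbb N^\Gamma\times\mathbb N^\Gamma$. To see this, take a pushdown automaton that runs $\mathcal P$ from $x_1$ to $x_2$, checks that the stack is nonempty, jumps to $x_3$, and runs to $x_4$ with empty stack. It uses a second copy of the output alphabet after the jump.

A parcel type $\lambda$ consists of endpoints together with one linear component $(u_\lambda,v_\lambda)+M_\lambda$ of this set.

The *skeleton* of a layout is the word with a letter $\langle$ for each opening half, $\rangle$ for each closing half, and $\#$ at the end of each context. At depth at most $k$, matching of brackets is MSO-definable. By Lemma 4.3, $\varphi$ therefore translates into a sentence about skeletons. Let $\mathcal B$ be an automaton for this sentence, with final states for finite words and Büchi states for infinite words.

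**Formal construction.** Each $\gamma\in\Gamma$ is a courier state with empty signature, representing a thread that has not yet been resumed. Every other courier state records a state of $\mathcal P$, a signature, a state of $\mathcal B$, one bit, and a phase. The phase is *asleep*, *before the bridge*, or *after the bridge*.

The control first guesses a set $D\subseteq\Gamma$ and creates a courier $\gamma_0$. At schedule points it stores the global state, initially $g_0$. During a context it is *busy*. The transitions are as follows.

* *Resume.* At a schedule point, apply a resumption rule to a new or sleeping courier. The control becomes busy.
* *Close.* Before the bridge, a courier in state $x_3$ closes its last parcel, whose type $\lambda$ has endpoints $(x_1,x_2,x_3,x_4)$. It moves to $x_4$, with $W=\{v_\lambda\}$.
* *Bridge.* The courier moves from $x$ to $x'$ and advances its phase. Here $W$ is the set of spawn vectors of the bridges from $x$ to $x'$, restricted to balanced bridges if the courier holds a parcel.
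* *Open.* After the bridge, a courier in state $x_1$ with fewer than $k$ parcels opens a parcel whose type $\lambda$ has endpoints $(x_1,x_2,x_3,x_4)$. It moves to $x_2$, with $W=\{u_\lambda\}$.
* *End.* After the bridge, a courier in a non-running state returns the global state to the control. If interrupted, it falls asleep. If terminated, it exits, provided it has no parcels and $\mathcal B$ accepts its finite skeleton.
* *Retire.* At a schedule point, a courier with no parcels and top symbol in $D$ may exit, provided it is new or $\mathcal B$ accepts its finite skeleton.

Open, Close, and End feed the corresponding letters to $\mathcal B$. The bit records whether $\mathcal B$ has entered a Büchi state since the courier was last in a final state. A courier state is final if the bit is set and the signature is empty.

The Büchi condition of the control requires infinitely many contexts. It also requires that only finitely many schedule points have a resumption rule for a symbol in $D$.

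If $m=1$, the control may once, at a schedule point, remove a new courier and take over its thread. It runs $\mathcal P$ for this thread on its own stack and creates couriers for the spawns. The Büchi condition then also requires that this thread terminates, is resumed infinitely often, or eventually stays inactive with top symbol in $D$.

**Correctness.** Take a fair infinite run of the required kind. Let $D$ be the set of symbols that have a resumption rule at only finitely many schedule points. Choose a $k$-layout for each non-exempt thread and follow it with a courier.

By fairness, a thread that eventually stays inactive has its last top symbol in $D$. Retire its courier at the first schedule point after its last context, or after its creation if it has no context. It holds no parcels then, since all its pairs are closed. A courier with infinitely many contexts is infinitely often without parcels, because its outermost parcel is always eventually closed. Along an accepting computation of $\mathcal B$, it is therefore served infinitely often. So the VASSC run is accepting.

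Conversely, take an accepting run. Replace each bridge move by a bridge with the chosen spawn vector. Replace each parcel of type $\lambda$ and load $(u,v)$ by a pair with spawn vectors $(u_\lambda+u,\,v_\lambda+v)$. Every parcel is closed, so each courier that was resumed yields a $k$-layout whose skeleton $\mathcal B$ accepts. By Lemma 4.3, this is an execution of width at most $k$ that satisfies $\varphi$.

Interleave the contexts, including those of the exempt thread, in the order of the VASSC run. The global states agree at the boundaries, and each context spawns exactly the threads whose couriers it created. This gives an infinite run of $\mathcal A$. Each thread terminates, is resumed infinitely often, or eventually stays inactive with top symbol in $D$. In the last case it is ready only finitely often, so the run is fair. This proves Theorem 4.2. ∎

## 5 From Accepting Runs for VASSC to Reachability

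This section proves Theorem 4.1. We first replace accepting runs by finite witnesses. We then bound the number of nonzero loads in a witness, and finally search for witnesses with counters.

A parcel is *loaded* if its load is not $(0,0)$. A configuration is *clean* if it contains no loaded parcel. Up to renaming couriers, a clean configuration is a triple $(q,z,\mu)$, where $z$ is the stack and $\mu\in\mathbb N^S$ counts the couriers in each state.

A parcel $p$ *precedes* a parcel $p'$ of the same type if $p$ is opened before $p'$ is opened and closed before $p'$ is closed. In that case we can *shift* the load of $p'$ to $p$: add it to the load of $p$, and give $p'$ the load $(0,0)$. Both new loads lie in $M_\lambda$.

The only effect of a shift is that some couriers are created earlier. They wait until their original first action. So the result is a run with the same transitions, in which every courier performs the same actions.

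### 5.1 From Accepting Runs to Finite Witnesses

A *witness* consists of a run from the initial configuration to a clean configuration $c=(q,z,\mu)$, followed by a run $\pi$ from $c$ to a clean configuration $c'=(q,z',\mu')$, such that:

* **(W1)** some step of $\pi$ enters $F$, and $\pi$ never pops a symbol of $z$;
* **(W2)** $\mu\le\mu'$;
* **(W3)** whenever $\mu'(s)>0$, some courier that has state $s$ in $c$ is served during $\pi$.

**Lemma 5.1.** *A VASSC has an accepting run if and only if it has a witness.*

*Proof.* Take an accepting run. Call a time *low* if the stack height never later drops below its value at that time. There are infinitely many low times. Let $\Lambda_\infty$ be the set of types opened infinitely often.

Every parcel is eventually closed. We can therefore choose low times $t_0<t_1<\cdots$ such that only types in $\Lambda_\infty$ are opened after $t_0$, and such that in each *window* $(t_i,t_{i+1}]$:

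* some step enters $F$;
* every parcel open at $t_i$ is closed;
* for each $\lambda\in\Lambda_\infty$, some *designated* parcel of type $\lambda$ is both opened and closed.

For each $i\ge1$, consider the parcels open at $t_{i+1}$. They were opened in window $i$, and none is designated. Shift their loads to the designated parcels of window $i-1$, which precede them. Each designated parcel receives finitely many loads, so all these shifts can be made at once. The result is an accepting run that is clean at $t_2,t_3,\dots$.

By Dickson's lemma, an infinite subsequence of these configurations has a common control state and nondecreasing vectors $\mu$ with a common support. Let $c$ be its first member. Let $c'$ be a later member by which every courier of $c$ has been served again. This is a witness.

Conversely, take a witness and repeat $\pi$ forever. After $j$ repetitions, the configuration is clean, with control state $q$ and vector $\mu+j(\mu'-\mu)\ge\mu$. By (W1), the stack does not obstruct the next repetition. We may freely choose which couriers, in the appropriate states, play the roles of the couriers of $c$. The others stay idle.

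Stamp each courier with the last time it was created or served. Before each repetition, select a courier with the least stamp, if there is any courier. Its state $s$ satisfies $\mu'(s)>0$ by (W2). By (W3), we can give it a role in which it is served.

Suppose some courier remains forever with stamp $\theta$. Then every later repetition selects a courier with stamp at most $\theta$ and either removes it or raises its stamp above $\theta$. There are only finitely many such couriers, a contradiction. So the run is accepting. ∎

### 5.2 Bounding the Number of Loaded Parcels

**Idea.** A load cannot be shifted between two parcels whose lifetimes are nested. But if their holders are in the same state at some instant, we can exchange the futures of the two holders. Afterwards one parcel precedes the other, and this happens at all positions of the signature at once.

**Lemma 5.2.** *For every finite run between clean configurations, there is a run with the same sequence of transitions and the same end configurations, up to renaming, that has at most $|\Lambda|\cdot k\cdot2^k\cdot|S|$ loaded parcels in total.*

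*Proof.* Among the runs with these transitions and end configurations, choose one with the fewest loaded parcels. Both ends are clean, so every loaded parcel is opened and closed within the run.

*Claim 1. Any two loaded parcels of the same type have strictly nested lifetimes.*

Each step opens or closes at most one parcel, so the four endpoints are distinct. If the lifetimes are not nested, one parcel precedes the other. A shift then reduces the number of loaded parcels without changing the end configurations.

Define the *pattern* of a courier at a given time as the set of positions in $\{1,\dots,k\}$ at which it holds loaded parcels.

*Claim 2. At no time do two couriers have the same state and the same nonempty pattern.*

Suppose that $A$ and $B$ do at time $t$. Exchange their roles in all steps after $t$. Their states agree, so all moves remain applicable. Parcels closed by time $t$, parcels opened after $t$, and parcels of other couriers keep their lifetimes and loads.

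It remains to consider the parcels that $A$ and $B$ hold at $t$. At positions outside the pattern, both parcels are unloaded, and we leave them so. At a position in the pattern, both are loaded and have the same type. By Claim 1, their original lifetimes are $[a,a']$ and $[b,b']$ with
$$a<b\le t<b'<a'.$$
Either courier may hold the outer one. After the exchange, the lifetimes are $[a,b']$ and $[b,a']$. Give the first parcel the sum of the two original loads, and give the second the load $(0,0)$.

The couriers formerly created by these loads at $a$ or $b$ are now created at $a$. Those formerly created at $b'$ or $a'$ are now created at $b'$. No courier is created later than before.

Doing this at every position of the pattern gives a valid run with the same transitions and, up to renaming, the same clean end configurations. It has fewer loaded parcels, a contradiction. This proves Claim 2.

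By Claim 2, at most $2^k|S|$ couriers hold loaded parcels at any time. So at most $k\,2^k|S|$ loaded parcels are open at once. By Claim 1, all loaded parcels of one type are open at a common time. Summing over the types gives the bound. ∎

### 5.3 Reduction to Reachability

**Recording service.** The exchange in Lemma 5.2 need not preserve (W3), so we first move this condition into the courier states. Add a *flag* to each state. New couriers are unflagged. A move into a final state clears the flag, and every other move preserves it.

A witness exists if and only if there are runs as in its definition that satisfy (W1), (W2), and the following condition.

* **(W3′)** At $c$, some couriers are flagged. If $R\subseteq S$ is the set of their states, then $c'$ has no flagged courier and $\mu'$ is supported in $R$.

Indeed, a flag disappears exactly when its holder is served.

Conditions (W1), (W2), and (W3′) depend only on the transitions and the end configurations of the two runs. We may therefore apply Lemma 5.2 to each run separately, in the VASSC with flags. So we may assume that each has at most
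$$N=|\Lambda|\cdot k\cdot2^{k+1}|S|$$
loaded parcels.

**Simulating one run.** Give each parcel a *tag* in $\{0,\dots,N\}$. Parcels with tag $0$ are unloaded, and the finite control ensures that each positive tag is used at most once. The PVASS has two kinds of counters:

* a *courier counter* for each combination of a courier state, a flag, and a sequence of tags for its parcels;
* a *load counter* $(i,s)$ for each $1\le i\le N$ and $s\in S_0$.

The control state and the stack are simulated directly. A move transfers one unit between two courier counters, and an exit removes one unit. A vector from a semilinear set $W$ is created by choosing a linear component, adding its base, and looping over its generators.

When a parcel of type $\lambda$ is opened with tag $i>0$, the PVASS loops over the generators $(u,v)$ of $M_\lambda$. Each iteration adds $u$ to the courier counters and $v$ to the load counters $(i,\cdot)$. When this parcel is closed, a loop transfers units from $(i,\cdot)$ to the corresponding courier counters.

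The counters $(i,\cdot)$ are never touched again. Requiring them to be zero at the end therefore forces the transfer to be complete. Requiring zero in all courier counters with a positive tag forces the last configuration to be clean. Under these requirements, the PVASS simulates exactly the runs between clean configurations with at most $N$ loaded parcels.

**The overall PVASS.** We use separate counters for the two runs, and a *frozen* counter for each $s\in S$. The computation has four stages.

1. Simulate the first run, and record its last control state $q$.
2. Repeatedly take one unit from a courier counter of the first run whose tags are all $0$, say for state $s$. Add one unit to the frozen counter for $s$, and one to the corresponding courier counter of the second run, flagged or not. Record the set $R$ of states for which a flag was chosen. Finally, push a marker that the simulated transitions cannot pop.
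3. Simulate the second run. Require that some step enters $F$ and that the run ends in $q$.
4. Repeatedly take one unit from an unflagged courier counter of the second run whose tags are all $0$ and whose state $s$ lies in $R$. Each time, optionally also decrement the frozen counter for $s$. Then empty the stack and enter the target state.

We ask whether the target state is reachable with all counters zero.

The counters of the first run do not change after Stage 2. They end at zero only if $c$ is clean and Stage 2 copies $\mu$ completely. Stage 4 can then empty the remaining courier counters and the frozen counters exactly when $c'$ is clean, has no flags, has its support in $R$, and satisfies $\mu\le\mu'$. The marker and the checks in Stage 3 enforce (W1).

Hence the target is reachable if and only if a witness exists. The PVASS is constructed in elementary time. For a stackless VASSC we omit the marker and obtain a VASS. Together with Lemma 5.1, this proves Theorem 4.1, and with it Theorems 2.3 and 2.2. ∎

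## 6 Conclusion

Fair termination of recursive programs with thread creation remains decidable without any bound on the number of context switches. It suffices that the context graphs of all threads but one exclude a fixed fan. Among minor-closed restrictions, neither the excluded fan nor the single exception can be relaxed. The same algorithm handles any $\omega$-regular property of the global states at schedule points, by a product with the control of the VASSC.

Theorem 2.2 is complete for classes of graphs, but a graph does not record the direction of time. In Lemma 3.1, the apex of each fan is the *first* context. In the mirror image, a thread pushes in arbitrarily many contexts and every span ends in its *last* context. Neither of our proofs applies to this directed restriction, and we leave its decidability open. We also leave open whether the starvation theorem of [6] extends to bounded width.
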